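\documentclass[reqno,11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Sat}{\mathrm{Sat}}

\begin{document}

\title{Complete curves of genus 21, 19 and 5 in the moduli space of curves of genus 3, by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grushevsky and Ritzenthaler showed, using computer algebra, that the coarse moduli space $\Mc_3$ contains complete curves of geometric genus 21 and 19 through a general point, as well as a Hodge-generic complete trigonal curve of geometric genus 5. We give a proof of their full theorem that needs no computer. Our genus 5 curve comes from a new construction, and is given by an equation with nine terms that is cubic in one variable.
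\end{abstract}

\maketitle

All varieties are complex, and $\Mc_g$ and $\Ac_g$ denote the \emph{coarse} moduli spaces of smooth curves and of principally polarized abelian varieties (ppav). A complete subvariety of $\Mc_g$ has dimension at most $g-2$ by \cite{diaz}, so in genus 3 only curves can occur. They do occur, because the complement of $\Mc_3$ in the Satake compactification $\Ac_3^{\Sat}$ has codimension two. Harris \cite{harris} pointed out the lack of explicit examples. For $g\ge4$ such examples come from branched covers, see \cite{GH,stewart}, and Zaal \cite{zaal} constructed one for $g=3$. Recently Grushevsky and Ritzenthaler found examples of small genus.

\begin{theorem}[{\cite[Thm.~1]{GR}}]\label{thm:main}\leavevmode
\begin{enumerate}
\item\label{item:1} A general point of $\Mc_3$ lies on a smooth complete curve of genus $21$ and gonality $7$.
\item\label{item:2} A general point of $\Mc_3$ lies on a singular complete curve whose normalization has genus $19$ and gonality $6$.
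\item\label{item:3} The space $\Mc_3$ contains a Hodge-generic complete curve whose normalization is trigonal of genus $5$.
\end{enumerate}
\end{theorem}

A curve is called Hodge-generic if the Jacobian at its very general point has Hodge group $\Sp_6$.

The proof in \cite{GR} relies on \textsc{Magma} to show that the curves are complete, to find their singularities and their stabilizers in the deck group of a level cover, and in item \eqref{item:3} to compute a canonical ideal and a tangent representation. The purpose of this note is to give a proof that can be checked with pencil and paper.

For items \eqref{item:1} and \eqref{item:2} we keep the curves of \cite{GR}, which are plane sections of octic surfaces. Item \eqref{item:1} follows from dimension counts, and item \eqref{item:2} from one visible bitangent of a plane quartic. For item \eqref{item:3} we replace the example of \cite{GR}, built on a symmetry of order 9, by one built on a cyclic permutation of seven coordinates. Its equation can be written down directly and exhibits the trigonal map. Reduction modulo 2 then controls both its singularities and its completeness.

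\subsection*{Attribution}
Several ideas are taken from \cite{GR}: cutting the theta hypersurface with a surface that has symmetries, using bitangent planes, discarding a double line, and testing endomorphisms to first order at a CM point. No result of that paper is used. Lemma \ref{lem:gon} is a special case of theorems of M.~Noether and of Coppens and Kato \cite{CK}. The substitution $q=tw$ in Section \ref{sec:19} is the classical one for a degeneration to a double curve. The valuation test in Lemma \ref{lem:smooth} is a standard tropical one, see \cite{DT}.

\section{Background on theta constants in genus 3}

For $\sigma\in\FF_2^3$ and $\tau$ in the Siegel space $\HH_3$, let $T_\sigma=\theta[\sigma,0](2\tau)$ be the theta constant of the second order. We also write the indices as $0,\dots,7$, in binary. We use the following classical facts.

The $T_\sigma$ identify the Satake compactification of $\HH_3/\Gamma_3(2,4)$ with an irreducible hypersurface $S\subset\PP^7$ of degree 16 (\cite{vGvdG,runge}; see \cite[\S3]{RSSS} for a summary). Hence there is a quotient map $\pi\colon S\to\Ac_3^{\Sat}$ by the finite group $G=\Sp(6,\ZZ)/\Gamma_3(2,4)$.

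The Torelli map identifies $\Mc_3$ with the open set of indecomposable ppav \cite{OU}. The complement
\[ Z\coloneqq S\setminus\pi^{-1}(\Mc_3) \]
is the closure of the decomposable locus. It is the union of the $G$-translates of the Segre variety $\PP^1\times\PP^3$, so its components have dimension 4 and span $\PP^7$. An indecomposable ppav has no automorphism other than $\pm1$ acting trivially on its 2-torsion. Therefore $\HH_3\to S$ is a local isomorphism over $S\setminus Z$, and $S\setminus Z$ is smooth.

The squares of the 36 even theta constants are the quadrics
\begin{equation}\label{eq:quadrics}
\theta[\varepsilon,\delta]^2=\sum_\sigma(-1)^{\sigma\cdot\delta}\,T_\sigma T_{\sigma+\varepsilon}.
\end{equation}
We will mostly need those with $\varepsilon=0$. Put
\[
X_\sigma\coloneqq T_\sigma^2,\qquad Y_\delta\coloneqq\theta[0,\delta]^2=\sum_\sigma(-1)^{\sigma\cdot\delta}X_\sigma,
\]
and, with $A$ running through the 14 affine planes of $\FF_2^3$,
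\begin{equation}\label{eq:Q}
\begin{split}
Q&\coloneqq\sum_\sigma X_\sigma^4-2\sum_{\sigma<\sigma'}X_\sigma^2X_{\sigma'}^2+8\sum_A\prod_{\sigma\in A}X_\sigma\\
&\phantom{:}=\frac1{24}\sum_\delta Y_\delta^4+\frac83\sum_\sigma X_\sigma^4-2\Big(\sum_\sigma X_\sigma^2\Big)^2.
\end{split}
\end{equation}
The equation of $S$ then takes the form
\begin{equation}\label{eq:F}
F\coloneqq\Big(Q-64\prod_\sigma T_\sigma\Big)^2-\prod_\delta Y_\delta=0.
\end{equation}
Indeed, Riemann's quartic relation reads $r_1-r_3=r_2$, where
\[
r_1=\prod_{\delta\le3}\theta[0,\delta],\qquad r_2=\prod_{\delta\le3}\theta[4,\delta],\qquad r_3=\prod_{\delta\ge4}\theta[0,\delta].
\]
By \eqref{eq:quadrics}, $r_1^2,r_2^2,r_3^2$ are the values of $\sum x_i^4-2\sum_{i<j}x_i^2x_j^2+8x_0x_1x_2x_3$ at $x_i=X_i+X_{i+4}$, at $x_i=2T_iT_{i+4}$ and at $x_i=X_i-X_{i+4}$. Expanding gives $2r_1r_3=r_1^2+r_3^2-r_2^2=2Q-128\prod T_\sigma$, and squaring gives \eqref{eq:F}.

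\subsection{The deck group}
By the theta transformation formula \cite{igusa,runge}, $G$ acts on $\PP^7$ through unitary matrices and permutes the quadrics \eqref{eq:quadrics} up to scalars. It acts on the characteristics $[\varepsilon,\delta]\in\FF_2^6$ by affine maps with symplectic linear part. Let $G_0$ be the subgroup whose linear parts preserve the Lagrangian subspace $\Lambda_0=\{[0,\delta]\}$. Its action is generated by
\begin{equation}\label{eq:G0}
T_\sigma\mapsto T_{a\sigma+b}\qquad\text{and}\qquad T_\sigma\mapsto i^{\,\sigma^\top B\sigma}\,T_\sigma,
\end{equation}
where $a\in\GL(3,\FF_2)$, $b\in\FF_2^3$, and $B$ is a symmetric integer matrix. The polynomials of degree at most 2 on $\FF_2^3$ are the functions whose support has even size. So $G_0$ contains every change of an even number of signs.

\subsection{A test for completeness}
Call the vector $X=(X_\sigma)$ \emph{split} if, for some decomposition $\FF_2^3=\langle e\rangle\oplus U$, the $2\times4$ matrix with rows $(X_\sigma)_{\sigma\in U}$ and $(X_{\sigma+e})_{\sigma\in U}$ has rank one. This is a closed condition, preserved by \eqref{eq:G0}.

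\begin{lemma}\label{lem:Z}
At each point of $Z$, either two of the $Y_\delta$ vanish or $X$ is split. A point of $S$ at which exactly one $Y_\delta$ vanishes is not in $Z$.
\end{lemma}

\begin{proof}
It suffices to prove the first claim at the image of $\gamma\tau$, with $\tau\in\HH_1\times\HH_2$ and $\gamma\in\Sp(6,\ZZ)$. The set of characteristics $\gamma^{-1}\Lambda_0$ is a coset of a Lagrangian subspace $\Lambda\subset\FF_2^2\oplus\FF_2^4$. If $\Lambda$ projects onto $\FF_2^2$, two elements of this coset have odd first component. Their theta constants vanish at $\tau$, so two $Y_\delta$ vanish at $\gamma\tau$. Otherwise $\Lambda=\Lambda^\perp$ contains a nonzero vector of $\FF_2^2$, and is then a direct sum of two Lagrangians. Changing $\gamma$ and $\tau$ by $\Sp(2,\ZZ)\times\Sp(4,\ZZ)$, we may assume that $\Lambda=\Lambda_0$, so that $\gamma$ maps to $G_0$. As $X$ is split at $\tau$, it is split at $\gamma\tau$.

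If $X$ is split, so is its Fourier transform $Y$. A $2\times 4$ matrix of rank one cannot have exactly one zero entry, which gives the second claim.
\end{proof}

\section{The three constructions}

\subsection{A smooth curve of genus 21 through a general point}
For $c\in\CC^4$, let $\LL_c\simeq\PP^3$ be the subspace
\[
T_0=c_1T_2,\qquad T_1=c_2T_4,\qquad T_7=c_3T_3,\qquad T_6=c_4T_5.
\]
Up to relabeling, these are the subspaces used in \cite{GR}. The indices are grouped into four \emph{pairs}, whose differences $2,5,4,3$ are distinct and span $\FF_2^3$. Changing the signs of pairs gives a subgroup $H\simeq(\ZZ/2\ZZ)^3$ of $G$ preserving $\LL_c$. The quotient $\LL_c/H$ is a $\PP^3$ with coordinates $X_2,\dots,X_5$, and $(\LL_c\cap S)/H$ is the octic surface
\begin{equation}\label{eq:octic}
\Sigma_c\colon\quad q^2=\prod_\delta Y_\delta,\qquad q\coloneqq Q-64\,c_1c_2c_3c_4\,X_2X_3X_4X_5.
\end{equation}
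The map $\pi$ induces a finite morphism $\varphi_c\colon\Sigma_c\to\Ac_3^{\Sat}$. Call a point of $\Sigma_c$ \emph{special} if it is singular or if its image is not in $\Mc_3$.

\begin{lemma}\label{lem:octic}
For general $c$, the surface $\Sigma_c$ is irreducible and has finitely many special points, and $\varphi_c$ is generically injective.
\end{lemma}

\begin{proof}
We sort the points of $\Sigma_c$ by the number of vanishing coordinates.

Where no coordinate vanishes, $\LL_c\to\LL_c/H$ is \'etale, and the $\LL_c$ are the fibers of the map $T\mapsto c(T)\in\CC^4$. Since $\dim Z=4$ and $S\setminus Z$ is smooth, generic smoothness leaves only finitely many special points.

Points with exactly one vanishing coordinate come from a subspace $\PP^5$ on which one pair of the $T_\sigma$ vanishes. As $F$ is invariant under the sign change of this pair, the two corresponding partial derivatives of $F$ vanish on $\PP^5$. Thus $S\cap\PP^5$ is smooth away from $Z$. Also $\dim(Z\cap\PP^5)\le3$, because the components of $Z$ span $\PP^7$. Apply the previous argument to the three remaining ratios $c_i$. At all but finitely many of these points, the image lies in $\Mc_3$ and the coordinate plane section of $\Sigma_c$ is smooth, hence so is $\Sigma_c$.

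It remains to see that a general $\Sigma_c$ contains no coordinate line. Take $c=(1,1,1,1)$, and let $T_\sigma$ be $1$ on two pairs and $0$ on the others. The four indices involved are affinely independent, so $Q=-8$ and some $Y_\delta$ equals $1+1-1-1$. Thus $F=64\ne0$. This proves finiteness. A surface in $\PP^3$ with isolated singularities is irreducible.

Now suppose that $g\in G$ satisfies $c(gT)=c(T)$ identically on $S$. As $S$ lies on no quadric, this holds on $\PP^7$, so $g$ multiplies each pair by a scalar. Then $g$ must take $Y_0$ to a multiple of some $Y_\delta$, with $\delta$ orthogonal to the differences of the pairs. Hence $\delta=0$, the four scalars have the same square, and $g\in H$. So for $g\notin H$ the condition $c(gT)=c(T)$, with denominators cleared, defines a proper closed subset of $S$, which does not contain a general $\LL_c\cap S$. This proves generic injectivity.
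\end{proof}

\begin{lemma}\label{lem:gon}
A smooth plane octic has gonality $7$. The normalization of an irreducible plane octic whose only singularities are two nodes has gonality $6$.
\end{lemma}

\begin{proof}
Projection from a point of the curve, respectively from a node, gives the upper bound. Let $p_1,\dots,p_k$ be a general fiber of a map of degree $k$ to $\PP^1$. By Riemann--Roch, every quintic through the nodes and $p_1,\dots,p_{k-1}$ contains $p_k$. If $k\le6$, respectively $k\le5$, a union of five lines contradicts this; in the second case one of them is the line joining the nodes.
\end{proof}

Fix a general $c$. Consider the lines that join two points of $\Sigma_c$ with the same image, and the tangent lines at smooth points that are killed by $d\varphi_c$. They form a family of dimension at most one. Indeed, $\varphi_c$ is finite and generically injective, so $d\varphi_c$ is injective outside a curve and is zero at only finitely many points. A general plane contains none of these lines and no special point. By Bertini's theorem it cuts out a smooth octic, and $\varphi_c$ embeds this octic in $\Mc_3$. It has genus 21 and gonality 7.

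As $c$ and the plane vary, these curves sweep out a dense constructible subset of $\Mc_3$. Such a subset contains a nonempty open set, which proves item \eqref{item:1}.

\subsection{A singular curve of geometric genus 19 through a general point}\label{sec:19}
By \eqref{eq:octic}, the plane $Y_0=0$ touches $\Sigma_c$ along the quartic curve $\Gamma_c=\{Y_0=q=0\}$. We will tilt this plane about a bitangent of $\Gamma_c$.

First take $c=(0,0,1,1)$ and parametrize the plane $Y_0=0$ by
\[
(X_2,X_3,X_4,X_5)=(k-2m,\ m+n,\ -k-2m,\ m-n).
\]
The first formula in \eqref{eq:Q} gives
\[
-q/8=(3m^2+n^2+kn)^2-m^2k\,(5k+8n).
\]
So the line $5k+8n=0$ is simply tangent to $\Gamma_c$ at the two smooth points $(m:n:k)=(\pm\sqrt5:5:-8)$. The seven other $Y_\delta$ are proportional to $m$, $k$, $k-2n$, $3m\pm n$ and $m\pm(n+k)$, and do not vanish there. Such a bitangent persists under small changes of $c$. We can therefore take any nearby $c$ satisfying Lemma \ref{lem:octic}, with a bitangent $\ell$ having the same properties. Its points of contact $P_1,P_2$ are the only points of $\ell\cap\Sigma_c$. They are not special, by \eqref{eq:octic} and Lemma \ref{lem:Z}.

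Choose affine coordinates $x,y,z$ with $z=Y_0$, $\ell=\{y=z=0\}$ and $P_i=(x_i,0,0)$. Near $P_i$ the functions $x,q$ are local coordinates on $\Sigma_c$, and on this surface
\[
z=q^2e_i(x,q),\qquad y=\eta_i(x,q).
\]
Here $e_i$ is a unit, and $\eta_i(x,0)$ vanishes to order exactly two at $x_i$. For $t\ne0$, cut $\Sigma_c$ with the plane $z=t^2(y-\lambda x-\mu)$. After the substitution $q=tw$, the section has the local equation
\[
\Phi_i\coloneqq w^2e_i(x,tw)-\eta_i(x,tw)+\lambda x+\mu=0.
\]
For $t=\lambda=\mu=0$, the function $\Phi_i$ has a nondegenerate critical point at $(x,w)=(x_i,0)$, with value zero. For small parameters it thus has a unique nearby critical point, again nondegenerate. The derivatives of the critical value with respect to $\lambda$ and $\mu$ at the origin are $x_i$ and $1$. Since $x_1\ne x_2$, the implicit function theorem gives holomorphic functions $\lambda(t),\mu(t)$, zero at $t=0$, that make both critical values vanish. So for small $t\neq0$ the plane
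\[ h_t\coloneqq z-t^2\big(y-\lambda(t)x-\mu(t)\big)=0 \]
cuts out an octic $C_t$ with a node near each $P_i$.

We claim that for small $t\ne0$ the curve $C_t$ has no other singular point and contains no special point. Otherwise we could follow such a point along an arc $p(t)$ in $\Sigma_c$, holomorphic in a root of $t$. Either the arc is constant, or the plane $h_t=0$ is tangent to $\Sigma_c$ at $p(t)$. In both cases $h_t(p'(t))=0$, in homogeneous coordinates. Differentiating $h_t(p(t))=0$ shows that $t^{-1}\partial_th_t$ also vanishes at $p(t)$. In the limit we get $z=y=0$, so $p(0)=P_i$ for some $i$. Then $p(t)$ is not special. Moreover $w^2e_i=y-\lambda x-\mu$ tends to zero along the arc, so $p(t)$ is the critical point already found. This proves the claim.

A reducible nodal octic has at least seven nodes. Hence $C_t$ is irreducible, and its normalization has genus 19 and gonality 6. The $C_t$ are infinitely many distinct curves, so their union is Zariski dense in $\Sigma_c$, and $\varphi_c$ is birational on all but finitely many of them. The image of such a curve is complete, lies in $\Mc_3$, and is singular, since the two branches at a node pass through the same point of it. The pairs consisting of $c$ and a plane with all these properties form a constructible set. The corresponding curves thus sweep out a dense constructible subset of $\Mc_3$, which proves item \eqref{item:2}.

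\subsection{A Hodge-generic trigonal curve of geometric genus 5}
We work in the hyperplane $T_0=0$, on which every change of signs is induced by $G$. So $\pi$ induces a finite morphism $\varphi\colon W\to\Ac_3^{\Sat}$, where $W$ is defined in the coordinates $X_\sigma$ by
\[ X_0=0,\qquad Q^2=\prod_\delta Y_\delta. \]

\subsubsection*{The equation}
Identify $\FF_2^3$ with $\FF_8$ so that $\sigma\cdot\delta=\Tr(\sigma\delta)$. Multiplying the indices by $\FF_8^\times$ gives a subgroup $K\subset G$ of order 7, which acts on $W$. Fix a valuation $\nu$ on $\overline\QQ$ with $\nu(2)=1$, and view $\FF_8$ inside its residue field. For $\sigma\in\FF_8^\times$, let $\chi(\sigma)$ be the seventh root of unity reducing to $\sigma$. The nonzero elements of trace zero are the roots of $x^3+x+1$. Let $\alpha$ be the sum of their images $\zeta,\zeta^2,\zeta^4$ under $\chi$, and put $\beta=\bar\alpha$. Then
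\[
\alpha+\beta=-1,\qquad\alpha\beta=2,\qquad\alpha^3=2-\alpha,\qquad\nu(\alpha)=1.
\]
Consider the $K$-invariant $\PP^3$ given by
\[
X_0=0,\qquad X_\sigma=z_0+z_1\chi(\sigma)+z_2\chi(\sigma)^2+z_3\chi(\sigma)^3\quad(\sigma\ne0).
\]
The Gauss sums $g_k=\sum_{\sigma\neq0}(-1)^{\Tr\sigma}\chi(\sigma)^k$ for $k=0,1,2,3$ are $-1,2\alpha,2\alpha,2\beta$. With $y_k=g_kz_k$ we get
\[
Y_0=-7y_0,\qquad Y_\delta=y_0+y_1\chi(\delta)^{-1}+y_2\chi(\delta)^{-2}+y_3\chi(\delta)^{-3}\quad(\delta\ne0).
\]
In the second formula of \eqref{eq:Q}, only the monomials $y_ay_by_cy_d$ with $a+b+c+d\in\{0,7\}$ survive. When the sum is 7, the coefficient is $\frac7{24}\big(1+\frac{64}{g_ag_bg_cg_d}\big)$ times the multinomial coefficient. Thus
\[
Q=21y_0^4+\tfrac72\big((1-2\alpha)y_0y_1y_3^2+(1-2\beta)y_0y_2^2y_3-\alpha^{-1}y_1^2y_2y_3-\alpha^{-2}y_1y_2^3\big).
\]
For $y_0=1$, write $\sum y_kx^k=\prod_{i=1}^3(1+\rho_ix)$. Then
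\[
N\coloneqq\prod_{\delta\ne0}Y_\delta=\prod_{i=1}^3(1+\rho_i^7)=1+p(y_1,y_2,y_3)+p(y_2,y_1y_3,y_3^2)+y_3^7,
\]
where $p$ is Newton's expression for the seventh power sum in three variables:
\[
p(a,b,c)=a^7-7a^5b+14a^3b^2-7ab^3+7(a^4-3a^2b+b^2)c+7ac^2.
\]

We intersect $W$ with the $K$-invariant quadric cone
\begin{equation}\label{eq:cone}
7z_1^2=2\alpha^3z_0z_2,\qquad\text{that is,}\qquad(y_0,y_1,y_2,y_3)=(s^2,\ 2\alpha^2st,\ -7t^2,\ w),
\end{equation}
where $(s:t:w)\in\PP(1,1,2)$. On the cone $s$ divides $Q$, so $Q^2-\prod Y_\delta=7s^2f$ with $f$ of weighted degree 14. We define $C\coloneqq\{f=0\}$.

In the chart $s=1$, the field of $K$-invariant functions is generated by $v=t^7$ and $r=w/t^3$. We have $f=7(Q/7)^2+N$, where
\begin{align*}
Q/7={}&3+v\big(343+(\tfrac{203}2+35\alpha)r+(\alpha-6)r^2\big),\\
N={}&1+v\big(54940-3346\alpha+(2100\alpha-49)r-14(\alpha+2)r^2\big)+v^3r^7\\
&+v^2\big({-7^7}-2\cdot7^6(\alpha+2)r-7^4(9+24\alpha)r^2+98(50+\alpha)r^3+7(1+12\alpha)r^4\big).
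\end{align*}
The cone was chosen so that the coefficient $7\cdot343^2-7^7$ of $v^2$ in $f$ vanishes. What remains is $f=\sum a_{ij}v^ir^j$, with the following nine coefficients.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c}
ij&a_{ij}&\nu(a_{ij})\\\hline
00&64&6\\
10&69346-3346\alpha&1\\
11&14(301+255\alpha)&1\\
12&28(\alpha-10)&\ge5\\
&&
\end{array}
\qquad\quad
\begin{array}{c|c|c}
ij&a_{ij}&\nu(a_{ij})\\\hline
21&7^5(1-4\alpha)&0\\
22&7^3(\frac{53}4-34\alpha)&-2\\
23&-49(94+39\alpha)&\ge1\\
24&7(35-\alpha)&0\\
37&1&0
\end{array}
\]
In homogeneous form $v^ir^j$ becomes $s^{14-7i+j}t^{7i-3j}w^j$. In particular
\begin{equation}\label{eq:node}
f\equiv w^7+a_{21}st^{11}w\pmod{s^2}.
\end{equation}
So $C$ misses the vertex of the cone, and meets $s=0$ only at $P=(0:1:0)$. The lowest order term of $f$ at $P$ is $a_{21}sw$, so $P$ is a node. The group $K$ preserves its two branches. It acts on their tangent lines by mutually inverse characters, since $z_1/z_2$ and $z_3/z_2$ are local parameters on them.

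\subsubsection*{Genus, gonality and completeness}
All loci in the next two proofs are defined over $\overline\QQ$, so it suffices to consider points with algebraic coordinates.

\begin{lemma}\label{lem:smooth}
The point $P$ is the only singular point of $C$.
\end{lemma}

\begin{proof}
Set $s=1$. On the axes $t=0$ and $w=0$, the polynomial $f$ restricts to $64+w^7$ and $64+a_{10}t^7$, which have simple roots. Suppose that there is a singular point with $tw\ne0$. Let $m_{ij}$ be the values there of the nine terms of $f$, rescaled by a common factor so that the numbers $n_{ij}=\nu(m_{ij})$ have minimum zero. Singularity means that
\begin{equation}\label{eq:euler}
\sum m_{ij}=\sum i\,m_{ij}=\sum j\,m_{ij}=0.
\end{equation}
Since $n_{ij}-\nu(a_{ij})$ is an affine function of $(i,j)$, the table gives
\begin{align}
2n_{12}&\ge n_{00}+n_{24}+4,&2n_{23}&\ge n_{22}+n_{24}+4,\tag{a}\\
n_{11}+n_{21}&=n_{10}+n_{22}+2,&n_{37}+n_{10}+3n_{21}&=5n_{22}+11,\tag{b}\\
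n_{11}+n_{37}&=2n_{24}+1,&n_{00}+n_{22}&=2n_{11}+2,\tag{c}\\
2n_{21}+n_{24}&=3n_{22}+6,&2n_{10}+n_{24}&=2n_{11}+n_{22}+2.\tag{d}
\end{align}
By (a) we have $n_{12},n_{23}\ge2$. In the residue field, \eqref{eq:euler} then gives
\[ m_{10}\equiv m_{21}\equiv m_{11}+m_{37}. \]
This common value is zero, since otherwise (b) would give $m_{11}\equiv m_{37}\equiv0$. By (c) we have $m_{11}m_{37}\equiv0$, so both factors reduce to zero. Now $m_{00}+m_{22}+m_{24}\equiv0$, and $m_{00}m_{22}\equiv0$ by (c). As some $m_{ij}$ is a unit, we conclude that $n_{24}=0$. Then (d) gives $n_{21}>1$ and $n_{10}>1$. But
\[
0=\sum(j-i)\,m_{ij}=2m_{24}-m_{10}+m_{12}-m_{21}+m_{23}+4m_{37},
\]
where the first term has valuation 1 and all the others have larger valuation. This is impossible.
\end{proof}

Curves of weighted degrees $d$ and $14-d$ on the cone have intersection number $d(14-d)/2>1$, so $C$ is irreducible. It is a complete intersection of type $(2,7)$ in $\PP^3$, hence has arithmetic genus 36, and its normalization $\widetilde C$ has genus 35. The fixed points of $K$ on the cone are the three coordinate points, of which $C$ contains only $P$. So $\widetilde C\to B\coloneqq\widetilde C/K$ is ramified at exactly two points, and the Riemann--Hurwitz formula
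\[ 68=7\,(2g(B)-2)+12 \]
gives $g(B)=5$. Since $f$ is cubic in $v$, the function $r$ has degree 3 on $B$. A curve with maps of degrees 2 and 3 to $\PP^1$ has genus at most 2, so $B$ is trigonal.

\begin{lemma}
The complete curve $D\coloneqq\varphi(C)$ is contained in $\Mc_3$.
\end{lemma}

\begin{proof}
We apply Lemma \ref{lem:Z}. At $P$, the only $Y_\delta$ that vanishes is $Y_0$. If two $Y_\delta$ vanished at another point of $C$, then so would $Q$, and this point would be singular on $C$. It remains to show that $X$ is never split on $C$.

Suppose that it is. After applying an element of $K$, there are a decomposition $\FF_8=\langle1\rangle\oplus U$ and a pair $(\lambda,\mu)\ne0$ with $\lambda X_\sigma+\mu X_{\sigma+1}=0$ for all $\sigma\in U$. Scale $(z_k)$ and $(\lambda,\mu)$ to have minimal valuation zero, and pass to the residue field, keeping the notation. Equation \eqref{eq:cone} gives $z_1=0$. So for $\sigma\ne0$ we have $X_\sigma=R(\sigma)$, where $R(x)=z_0+z_2x^2+z_3x^3$ is a nonzero polynomial. The nonzero elements of $U$ are the roots of $x^3+a^2x+a^3$ for some $a\in\FF_8^\times$. The conditions at $\sigma=0$ and at these three roots become
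\[
\mu R(1)=0,\qquad\lambda R(x)+\mu R(x+1)=b\,(x^3+a^2x+a^3)
\]
for some $b$. Comparing coefficients gives
\[
(\lambda+\mu)z_3=b,\qquad(\lambda+\mu)z_2=\mu z_3=ba^2,\qquad\lambda z_0=ba^3.
\]
If $b=0$, then $z_3=0$ and $(\lambda+\mu)z_2=\lambda z_0=\mu(z_0+z_2)=0$. At least two of $\lambda+\mu,\lambda,\mu$ are nonzero, so $R=0$, a contradiction. If $b\ne0$, rescale so that $z_3=\lambda+\mu=b=1$. Then $z_2=\mu=a^2\neq0$, so $R(1)=0$ and $z_0=\lambda=1+a^2$. The last equation becomes $a^4+a^3+1=0$. This polynomial is irreducible over $\FF_2$ and has no root in $\FF_8$.
\end{proof}

\begin{lemma}
The map $B\to D$ is birational.
\end{lemma}

\begin{proof}
We first show that each component of the preimage of $C$ in $S$ spans the hyperplane $T_0=0$. The components are permuted by sign changes, so it is enough to treat one. By \eqref{eq:node}, one branch of $C$ at $P$ is $t=1$, $s=-w^6/a_{21}+O(w^7)$. In terms of its parameter $u=z_3/z_2$, this says that
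\[
z_1/z_2=\kappa u^6+O(u^7),\qquad z_0/z_2=O(u^{12}),\qquad\kappa=\frac{2\alpha^2(\beta/\alpha)^6}{1-4\alpha}.
\]
The branch therefore lifts to $S$ as $T_\sigma=\chi(\sigma)\,\psi(\chi(\sigma)u)+O(u^7)$ for $\sigma\ne0$, where $\psi(x)=\sqrt{1+x+\kappa x^6}$. The coefficients of $1,x,\dots,x^6$ in $\psi$ are $\binom{1/2}{k}$ for $k\le5$, and $\binom{1/2}{6}+\frac\kappa2$. None is zero, since $|\kappa|=4/\sqrt{37}$ is irrational. By Vandermonde's determinant, these seven functions $T_\sigma$ are linearly independent.

Now let $g\in G$ map one component to another, possibly the same. Then $g$ preserves the hyperplane $T_0=0$. Being unitary, it can be scaled to fix the vector $(1,0,\dots,0)$. At this vector each $Y_\delta$ equals 1 and the other quadrics \eqref{eq:quadrics} vanish. Hence $g$ permutes the $Y_\delta$, with no scalar factors. This permutation preserves $C$, so it fixes the singular point $P$, where $Y_0=0$ and $Y_\delta=\chi(\delta)^{-2}$ for $\delta\neq0$. It is therefore multiplication of the indices by an element of $\FF_8^\times$. Thus $g$ acts on $C$ as an element of $K$, and the general fiber of $C\to D$ is a single $K$-orbit.
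\end{proof}

\subsubsection*{Hodge-genericity}
An abelian threefold with endomorphism algebra $\QQ$ has Hodge group $\Sp_6$ \cite[Thm.~1]{ribet}. So we must show that the endomorphism algebra $E$ at a very general point of $D$ is $\QQ$.

Lift $P$ to the $K$-fixed point of $S$ given by $T_0=0$ and $T_\sigma=\chi(\sigma)$. The corresponding genus 3 curve has an automorphism of order 7, and it is hyperelliptic because $Y_0=0$. It is therefore $y^2=x^7-1$. A generator of $K$ acts near this point of $S$ as the automorphism $x\mapsto\xi x$ acts on $\HH_3$, for some primitive seventh root of unity $\xi$. Writing $V_a$ for the $\xi^a$-eigenline in the first cohomology of the curve, we have
\[
H^{1,0}=V_1\oplus V_2\oplus V_3,\qquad H^{0,1}=V_4\oplus V_5\oplus V_6.
\]
The CM type $\{1,2,3\}$ has trivial stabilizer in $(\ZZ/7\ZZ)^\times$. So the Jacobian is simple, with endomorphism algebra $\QQ(\xi)$.

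Squaring the seven nonzero coordinates is \'etale at this point, so the two branches of $C$ at $P$ lift to smooth invariant arcs in $\HH_3$. Their tangent vectors are nonzero linear maps $H^{1,0}\to H^{0,1}$. These maps have opposite weights, where weight $k\in\ZZ/7\ZZ$ means that each $V_a$ is sent to $V_{a+k}$.

Specializing along either arc embeds $E$ in $\QQ(\xi)$. The image is the same for both arcs, as a subfield of $\QQ(\xi)$ is determined by its degree, and both tangent vectors are linear over this image. If $E\ne\QQ$, it contains the cubic or the quadratic subfield. A nonzero map $V_a\to V_b$, with $a\le3<b$, is linear over the cubic subfield only if $b=7-a$, and then its weight lies in $\{1,3,5\}$. It is linear over the quadratic subfield only if $b/a$ is a square modulo 7, and then its weight lies in $\{2,3\}$. Neither set contains two opposite residues. Hence $E=\QQ$, which proves item \eqref{item:3} and completes the proof of Theorem \ref{thm:main}.

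\begin{thebibliography}{RSSS13}

\bibitem[CK90]{CK} M.~Coppens and T.~Kato, \emph{The gonality of smooth curves with plane models}, Manuscripta Math. \textbf{70} (1990), 5--25.

\bibitem[Dia84]{diaz} S.~Diaz, \emph{A bound on the dimensions of complete subvarieties of $\Mc_g$}, Duke Math. J. \textbf{51} (1984), 405--408.

\bibitem[DT12]{DT} A.~Dickenstein and L.~F.~Tabera, \emph{Singular tropical hypersurfaces}, Discrete Comput. Geom. \textbf{47} (2012), 430--453.

\bibitem[GG86]{vGvdG} B.~van Geemen and G.~van der Geer, \emph{Kummer varieties and the moduli spaces of abelian varieties}, Amer. J. Math. \textbf{108} (1986), 615--641.

\bibitem[GH91]{GH} G.~Gonz\'alez-D\'iez and W.~J.~Harvey, \emph{On complete curves in moduli space I, II}, Math. Proc. Cambridge Philos. Soc. \textbf{110} (1991), 461--466 and 467--472.

\bibitem[GR26]{GR} S.~Grushevsky and Ch.~Ritzenthaler, \emph{A complete curve of genus 5 in the moduli space of curves of genus 3 and related questions}, arXiv:2607.13486.

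\bibitem[Har84]{harris} J.~Harris, \emph{Families of smooth curves}, Duke Math. J. \textbf{51} (1984), 409--419.

\bibitem[Igu72]{igusa} J.~Igusa, \emph{Theta functions}, Grundlehren Math. Wiss. 194, Springer, 1972.

\bibitem[OU73]{OU} F.~Oort and K.~Ueno, \emph{Principally polarized abelian varieties of dimension two or three are Jacobian varieties}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{20} (1973), 377--381.

\bibitem[RSSS13]{RSSS} Q.~Ren, S.~V~Sam, G.~Schrader and B.~Sturmfels, \emph{The universal Kummer threefold}, Exp. Math. \textbf{22} (2013), 327--362.

\bibitem[Rib83]{ribet} K.~A.~Ribet, \emph{Hodge classes on certain types of abelian varieties}, Amer. J. Math. \textbf{105} (1983), 523--538.

\bibitem[Run93]{runge} B.~Runge, \emph{On Siegel modular forms, Part I}, J. Reine Angew. Math. \textbf{436} (1993), 57--85.

\bibitem[Ste26]{stewart} C.~Stewart, \emph{Complete families of curves in the moduli space of genus $g$ curves}, arXiv:2606.03779.

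\bibitem[Zaa95]{zaal} C.~Zaal, \emph{Explicit complete curves in the moduli space of curves of genus three}, Geom. Dedicata \textbf{56} (1995), 185--196.

\end{thebibliography}

\end{document}
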